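# A short proof of Harbourne's theorem on seven fat points in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbourne computed the cokernel of multiplication by linear forms for every nef divisor on the blow-up of $\mathbf P^2$ at seven general points. We give a short proof, valid in every characteristic. The linear syzygy among the cubics through the points makes the canonical bundle a subbundle of the pull-back of $\Omega_{\mathbf P^2}(1)$. The theorem then follows from Ramanujam's vanishing theorem for line bundles.

## 1. Introduction

Work over an algebraically closed field $k$. Let $p_1,\dots,p_7\in\mathbf P^2$ be distinct points, no three on a line and no six on a conic. Let $\pi:X\to\mathbf P^2$ be their blow-up, with exceptional curves $E_i$, and let $L$ be the pull-back of a line. The canonical class is $K=-3L+\sum E_i$. The $(-1)$-curves of degree 3 with respect to $L$ are the seven curves $C_i$ of class $-K-E_i$.

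For a divisor $F$, consider the multiplication map
$$\mu_F:H^0(F)\otimes H^0(L)\longrightarrow H^0(F+L),$$
and put
$$\lambda_F=\max\{0,\ h^0(F+L)-3h^0(F)\},\qquad t_F=\#\{i: F\cdot C_i=0\}.$$
If $F=dL-\sum m_iE_i$ with all $m_i\ge0$, then $\dim\operatorname{cok}\mu_F$ is the number of minimal generators of degree $d+1$ of the fat point ideal $\bigcap I(p_i)^{m_i}$.

**Theorem 1** (Harbourne [H1, Theorem I.6.1]). *Put*
$$B=4L-2E_1-2E_2-2E_3-E_4-\dots-E_7,\qquad G=5L-2E_1-\dots-2E_6-E_7.$$
*If $F$ is nef, then $\dim\operatorname{cok}\mu_F=\max(t_F,\lambda_F)$, unless the class of $F$ is, up to permuting the $E_i$, one of*
$$0,\quad B,\quad B+C_4,\quad B+C_4+C_5,\quad B+C_4+C_5+C_6,\quad B+C_4+C_5+C_6+C_7,\quad G,\quad G+C_7.$$
*In those cases $\mu_F$ is injective and $\dim\operatorname{cok}\mu_F=\lambda_F$.*

### Previous work

The corresponding problem was solved for at most five general points by Catalisano [C] and for six by Fitchett [F]. Harbourne's proof for seven uses the five- and six-point cases, together with bounds on $\ker\mu_F$ from [H2]. It also needs a table of twenty types of generators of the nef cone, inspection of several Weyl group orbits, an induction subtracting $(-1)$-curves, and a final case analysis.

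Fitchett, Harbourne and Holay [FHH] later treated eight points, using Theorem 1 as an ingredient. I know of no proof of Theorem 1 other than the original.

### What is new

The contribution of this note is the proof. It uses no earlier result on fat points, no induction, no generators of the nef cone and no Weyl group. It also explains the list of exceptions by one inequality. Put
$$H=-3K-L=8L-3\textstyle\sum E_i .$$

**Theorem 2.** *Let $F$ be nef.*

1. *If $F\cdot H\le2$, then $\mu_F$ is injective.*
2. *If $F\cdot H\ge3$, then $\dim\operatorname{cok}\mu_F=\max(t_F,\lambda_F)$.*

We prove this in §§3–4 and read off Theorem 1 in §5. As a by-product, we obtain
$$\operatorname{cok}\mu_F\cong H^1\big(F+2L-\textstyle\sum E_i\big)$$
for every nef $F$ with $F^2>0$.

Several ingredients are known. The use of the cotangent bundle to study generators of ideals goes back to Hirschowitz; see [GHI1]. The linear syzygy among the cubics through seven points is classical. Gimigliano, Harbourne and Idà [GHI2] use linear syzygies to bound the splitting of the cotangent bundle on rational curves. The bounds from [H2] can be viewed as coming from the syzygy of the pencil $|L-E_1|$. Our point is to use the syzygy of $|-K|$ instead, because it produces adjoint line bundles, to which a vanishing theorem applies.

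## 2. Standard facts

Write $A=-K$, so that $A^2=2$ and $A\cdot L=3$. Besides Riemann–Roch and Serre duality, we use two standard facts.

**(D)** *The surface $X$ is a del Pezzo surface of degree 2: $A$ is ample and $|A|$ has no base points. The integral curves of negative self-intersection are the $(-1)$-curves. These are the $E_i$, the strict transforms of the lines through two and the conics through five of the points, and the $C_i$.* See [D] and [K, §III.3].

**(V)** *If $D$ is nef and $D^2>0$, then $H^1(K+D)=H^2(K+D)=0$.* This is Ramanujam's vanishing theorem [R]. It holds on $X$ in every characteristic; the appendix recalls the short argument.

If $F$ is nef, then (V) applied to $F+A$ gives
$$H^1(F)=0,\qquad h^0(F)=1+\tfrac12(F^2+A\cdot F).\tag{1}$$

Since $C_i\cdot C_j=-\delta_{ij}$, the curves $C_i$ are disjoint. Contracting them gives a smooth rational surface of Picard number one, hence a second blow-down $\pi':X\to\mathbf P^2$. The pull-back $H'$ of a line under $\pi'$ satisfies $3H'=A+\sum C_i=9A-3L$, so $H'=H$. Therefore $H$ is nef, $H^2=1$ and $A\cdot H=3$. For a $(-1)$-curve $E$ we have $H\cdot E=3-L\cdot E$, which vanishes exactly when $E$ is one of the $C_i$.

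## 3. The key exact sequence

Let $x_0,x_1,x_2$ be a basis of $H^0(L)$. The rank two bundle $M=\pi^*\Omega_{\mathbf P^2}(1)$ sits in the Euler sequence
$$0\to M\to H^0(L)\otimes\mathcal O_X\to\mathcal O_X(L)\to0 .$$
For nef $F$ we have $H^1(F)=0$, so
$$\ker\mu_F=H^0(M(F)),\qquad \operatorname{cok}\mu_F\cong H^1(M(F)).\tag{2}$$

**Lemma.** *There is an exact sequence*
$$0\to\mathcal O_X(K)\to M\to\mathcal O_X(2K+H)\to0 .$$

*Proof.* By (1), $h^0(A)=3$ and $h^0(A+L)=8$. Hence $\ker\mu_A=H^0(M(A))$ contains a nonzero element $s=\sum f_j\otimes x_j$. The $f_j$ are cubics through the seven points, and $\sum x_jf_j=0$.

Suppose the $f_j$ are linearly dependent. After a change of coordinates we may assume $f_2=0$. Then $f_0=x_1q$ and $f_1=-x_0q$ for a nonzero quadratic form $q$. This form vanishes at every $p_i$ other than the point $x_0=x_1=0$. So six of the points lie on a conic, a contradiction.

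Thus the $f_j$ form a basis of $H^0(A)$. Since $|A|$ has no base points, $s$ vanishes nowhere on $X$, and so it embeds $\mathcal O_X(K)$ as a subbundle of $M$. As $\det M=\mathcal O_X(-L)$, the quotient is the line bundle of class $-L-K=2K+H$. ∎

## 4. Proof of Theorem 2

Let $F$ be nef. Let $T$ be the sum of the $t_F$ disjoint curves $C_i$ with $F\cdot C_i=0$, and put
$$R=F+K+H,\qquad N=R-T .$$
Then $R\cdot H=N\cdot H=F\cdot H-2$. For a $(-1)$-curve $E$ we have $R\cdot E=F\cdot E+H\cdot E-1$. Hence
$$R\cdot E=-1\ \text{ if } E\subset T,\qquad R\cdot E\ge0\ \text{ otherwise.}\tag{3}$$

The Lemma and restriction to $T$ give exact sequences
$$0\to\mathcal O_X(K+F)\to M(F)\to\mathcal O_X(K+R)\to0,\tag{4}$$
$$0\to\mathcal O_X(K+N)\to\mathcal O_X(K+R)\to\mathcal O_T(K+R)\to0.\tag{5}$$
By (3), $K+R$ has degree $-2$ on each component of $T$. So (2), (4) and (5) yield maps
$$\operatorname{cok}\mu_F\ \xrightarrow{\ \alpha\ }\ H^1(K+R)\ \xrightarrow{\ \beta\ }\ H^1(\mathcal O_T(K+R))\cong k^{t_F}.$$

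If $\mu_F$ is not injective, then (4) shows that $K+F=R-H$ or $K+R=R-A$ has a nonzero section. In that case
$$R\sim P+Z\quad\text{with } P\in\{H,A\}\text{ and } Z\ge0.\tag{6}$$

**Step 1. If $F\cdot H\le2$, then $\mu_F$ is injective.**

Otherwise (6) would give $F\cdot H-2=R\cdot H\ge P\cdot H>0$.

**Step 2. If $F\cdot H\ge3$, then $\dim\operatorname{cok}\mu_F\ge t_F$.**

Both $F$ and $N$ meet the nef divisor $H$ positively, so $H^0(-F)=H^0(-N)=0$. By Serre duality, $H^2(K+F)=H^2(K+N)=0$. Hence $\alpha$ and $\beta$ are surjective.

**Step 3. If $\mu_F$ is not injective and $F^2>0$, then $\dim\operatorname{cok}\mu_F\le t_F$.**

It suffices to show that $N$ is nef and $N^2>0$. Indeed, (V) then gives $H^1(K+F)=H^1(K+N)=0$, so $\alpha$ and $\beta$ are injective.

Take $P$ and $Z$ as in (6). Each component $C$ of $T$ satisfies $Z\cdot C\le R\cdot C=-1$, so it is a component of $Z$. Thus $Z-T\ge0$, and $N\sim P+(Z-T)$ is effective.

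To see that $N$ is nef, we therefore need only test it on $(-1)$-curves $E$. By (3), $N\cdot E=0$ if $E\subset T$, and $N\cdot E\ge0$ if $E$ is disjoint from $T$. Otherwise $E$ meets a component $C\neq E$ of $T$. Then $E+C$ meets both $E$ and $C$ nonnegatively, so it is nef, and
$$N\cdot E=N\cdot(E+C)\ge0 .$$
Hence $N$ is nef. Finally, $N$ and $P$ are nef and $N-P$ is effective, so $N^2\ge N\cdot P\ge P^2>0$.

**Step 4. If $\mu_F$ is not injective and $F^2=0$, then $\mu_F$ is surjective.**

By Step 1 the class of $F$ is nonzero, so $h^0(F)\ge2$ by (1). Take a nonzero element $\sum g_j\otimes x_j$ of $\ker\mu_F$, say with $g_0\ne0$. Choose a point $y\in X$ with $g_0(y)\neq0$ that lies on no $(-1)$-curve. Some member of $|F|$ passes through $y$; let $\Gamma$ be an integral component of it containing $y$.

Since $F$ is nef and $F^2=0$, we have $F\cdot\Gamma=0$. Hence $g_0$ vanishes nowhere on $\Gamma$, and the ratios $g_j/g_0$ are constant on $\Gamma$. The relation $\sum x_jg_j=0$ now shows that $\pi(\Gamma)$ lies in a line. As $\Gamma$ is not a $(-1)$-curve, its class is $L$ or some $L-E_i$.

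Write $F=dL-\sum m_jE_j$. Then $d^2=\sum m_j^2$ and $d>0$. So $F\cdot\Gamma=0$ forces $\Gamma\sim L-E_i$ and $m_i=d$, whence $F=d(L-E_i)$. The ideal $I(p_i)^d$ is generated in degree $d$, so $\mu_F$ is surjective.

**Conclusion.** Part 1 is Step 1. For part 2, let $F\cdot H\ge3$ and put $c=\dim\operatorname{cok}\mu_F$. Counting dimensions gives $c\ge\lambda_F$, and Step 2 gives $c\ge t_F$. If $\mu_F$ is injective, then $c=\lambda_F$. If it is not, then $c\le t_F$ by Steps 3 and 4. In both cases $c=\max(t_F,\lambda_F)$. ∎

## 5. Proof of Theorem 1

It remains to list the nef classes $F$ with $F\cdot H\le2$. Using the blow-down $\pi'$, write
$$F=eH-\sum n_iC_i,\qquad e=F\cdot H\ge0,\quad n_i=F\cdot C_i\ge0 .$$
Any two of the points $\pi'(C_i)$ lie on a line, and any five lie on a conic. Since $F$ is nef, any two of the $n_i$ therefore sum to at most $e$, and any five sum to at most $2e$. For $e\le2$ this leaves only
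$$0,\qquad H,\qquad H-C_i,\qquad 2H-\sum_{i\in I}C_i\ \ (|I|\le4),\qquad 2(H-C_i).$$

Now $G=H-C_7$ and $B=2H-C_4-C_5-C_6-C_7$. So the first four families are exactly the exceptional classes of Theorem 1. For them $\mu_F$ is injective by Theorem 2, and hence $\dim\operatorname{cok}\mu_F=\lambda_F$.

For $F=2(H-C_i)$ the map $\mu_F$ is also injective. Here (1) gives $h^0(F)=3$ and $h^0(F+L)=15$, so $\lambda_F=6=t_F$ and the general formula holds.

Every other nef class has $F\cdot H\ge3$ and is covered by part 2 of Theorem 2. ∎

**Remark.** Let $F$ be nef with $F^2>0$. Since $2K+H=2L-\sum E_i$, applying (V) to (4) gives
$$\operatorname{cok}\mu_F\cong H^1\big(F+2L-\textstyle\sum E_i\big),\qquad \dim\ker\mu_F=h^0(F+K)+h^0\big(F+2L-\textstyle\sum E_i\big).$$
For example, take $F=3H=24L-9\sum E_i$. Then $F+K=\sum C_i$ has one section, and $F+2K+H=-2H+2\sum C_i$ has none. So $\mu_F:k^{30}\to k^{36}$ has rank 29. This recovers the failure of maximal rank found in [H2] for seven points of multiplicity nine.

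## Appendix: (V) in arbitrary characteristic

This is Ramanujam's connectedness argument. Let $D$ be nef with $D^2>0$. By Riemann–Roch we may take $D$ to be a nonzero effective divisor. Then $H^0(-D)=0$, and $H^1(-D)\cong H^0(\mathcal O_D)/k$ because $H^1(\mathcal O_X)=0$. By Serre duality it suffices to show that $H^0(\mathcal O_D)=k$.

Suppose not. Subtracting a constant, we find a nonzero $f\in H^0(\mathcal O_D)$ that vanishes on some integral component of $D$. Let $D_1$ be a maximal subdivisor of $D$ on which $f$ vanishes, and put $D_2=D-D_1$. Both are nonzero.

For each integral component $\Gamma$ of $D_2$, the restriction of $f$ to $D_1+\Gamma$ gives a nonzero section of $\mathcal O_\Gamma(-D_1)$. So $D_1\cdot\Gamma\le0$, and therefore $D_1\cdot D_2\le0$. It follows that $D_i^2\ge D\cdot D_i\ge0$ for $i=1,2$, and at least one $D_i^2$ is positive. As $A\cdot D_i>0$ for both $i$, the Hodge index theorem gives $D_1\cdot D_2>0$, a contradiction. ∎

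## References

[C] M. V. Catalisano, *"Fat" points on a conic*, Comm. Algebra 19 (1991), 2153–2168.

[D] M. Demazure, *Surfaces de Del Pezzo II–V*, in Séminaire sur les singularités des surfaces, Lecture Notes in Math. 777, Springer, 1980.

[F] S. Fitchett, doctoral dissertation, University of Nebraska–Lincoln, 1997.

[FHH] S. Fitchett, B. Harbourne and S. Holay, *Resolutions of fat point ideals involving eight general points of* $\mathbf P^2$, J. Algebra 244 (2001), 684–705; arXiv:math/0101110.

[GHI1] A. Gimigliano, B. Harbourne and M. Idà, *The role of the cotangent bundle in resolving ideals of fat points in the plane*, J. Pure Appl. Algebra 213 (2009), 203–214; arXiv:0706.2144.

[GHI2] A. Gimigliano, B. Harbourne and M. Idà, *On plane rational curves and the splitting of the tangent bundle*, arXiv:1102.1093.

[H1] B. Harbourne, *An algorithm for fat points on* $\mathbf P^2$, Canad. J. Math. 52 (2000), 123–140; arXiv:math/9803131.

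[H2] B. Harbourne, *The ideal generation problem for fat points*, J. Pure Appl. Algebra 145 (2000), 165–182.

[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[R] C. P. Ramanujam, *Remarks on the Kodaira vanishing theorem*, J. Indian Math. Soc. 36 (1972), 41–51.
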